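\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RD}{\mathcal{R}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[A $T1$ theorem under heat kernel upper bounds]{A $T1$ theorem for singular integrals with non-smooth kernels under heat kernel upper bounds, and applications to Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an operator on a space of homogeneous type which satisfies heat kernel upper bounds and quadratic estimates. We prove that a generalised Calder\'on--Zygmund type operator $T$ associated with $L$ is bounded on $L^2$ if and only if $T$ and $T^*$ are uniformly bounded on the normalised heat kernels. The earlier $T1$ theorems for semigroups assume a Poincar\'e type inequality and the conservation property. We assume neither, and we use no regularity of the heat kernel. For $L=-\Delta+V$, with any non-negative locally integrable potential on any open subset of $\Rn$, one test function for each dyadic cube is enough. The main tool is a Carleson embedding theorem for decreasing families of seminorms, which is proved by induction on dimension.
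\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of David and Journ\'e \cite{DJ} decides whether a singular integral $T$ with a smooth kernel is bounded on $L^2$ by applying $T$ and $T^*$ to the function $1$. In Stein's formulation \cite[Chapter VII]{St} they are applied to normalised bump functions. Many operators attached to a differential operator $L$ do not have smooth kernels. Duong and McIntosh \cite{DM} showed that, for $L^p$ estimates, smoothness can be replaced by a condition on $T(I-e^{-tL})$, and that the heat kernel need only satisfy upper bounds. The associated Hardy and BMO spaces were developed in the same generality \cite{DY}.

In this theory the $L^2$ boundedness of $T$ is a hypothesis. The situation is similar for Schr\"odinger operators with reverse H\"older potentials. The $T1$ criteria of Betancor et al.\ \cite{BCFST}, Ma et al.\ \cite{MSTZ}, and Bui, Li and Ly \cite{BLL} characterise boundedness on $BMO_L$ or $H^p_L$, but only for operators already known to be bounded on a Lebesgue space.

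Criteria for $L^2$ boundedness were obtained by Bernicot \cite{Be} and by Frey and Kunstmann \cite{FK}. These are the closest earlier results. They assume that $e^{-tL}1=1$ and that a Poincar\'e type inequality holds. Then $e^{-tL}f$ is nearly constant on small balls, and $T1$ can be isolated as in the classical proof. The first assumption fails for every non-zero potential $V\ge0$, and the second does not follow from heat kernel upper bounds.

The purpose of this article is to prove an $L^2$ criterion without either assumption. Our contributions are as follows.
\begin{enumerate}[{\rm (i)}]
\item We show that it is necessary and sufficient to test $T$ and $T^*$ on heat kernels. The heat kernel need not be positive, continuous or symmetric.
\item For Schr\"odinger operators with arbitrary non-negative potentials on arbitrary open sets, we reduce the test functions to a single one for each dyadic cube.
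\item We show that this reduction is impossible for general $L$, even when $e^{-tL}1=1$.
\end{enumerate}

\subsection{Main results}

Let $(X,d,\mu)$ be a space of homogeneous type in which $d$ is a positive power of a metric. We write $v(x,t)=\mu(B(x,t))$ and fix $\nu>0$ such that $v(x,\lambda t)\le C\lambda^\nu v(x,t)$ for $\lambda\ge1$. The power is chosen so that time and distance scale alike. Thus $d(x,y)=|x-y|^2$ for second order operators on $\Rn$. Let $\Omega\subset X$ be measurable. Functions and kernels on $\Omega$ are extended by zero.

\begin{Definition}
An operator $L$ is admissible if $-L$ generates a bounded analytic semigroup on $L^2(\Omega)$ and the following hold.
\begin{enumerate}[\upshape(H1)]
\item For $k=0,1,2$ and every $\kappa>0$, the operator $(tL)^ke^{-tL}$ has a kernel bounded in modulus by $C_\kappa\, v(y,t)^{-1}(1+d(x,y)/t)^{-\kappa}$.
\item $\int_0^\infty\|tLe^{-tL}f\|_2^2\,\frac{dt}t\le C\|f\|_2^2$, and the same is true of $L^*$.
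\end{enumerate}
\end{Definition}

Every non-negative self-adjoint operator with a Gaussian or sub-Gaussian upper bound is admissible. Indeed (H2) follows from the spectral theorem, and upper bounds pass to time derivatives \cite{Da,Ou}. This covers magnetic Schr\"odinger operators with non-negative potentials, Dirichlet Laplacians on open sets, and Laplacians on doubling manifolds and fractals with such bounds.

We allow different admissible operators $L_1,L_2$ on the two sides of $T$, and denote their heat kernels by $p^1_t,p^2_t$. Fix $o\in X$. Let $\RD$ be the space of measurable functions on $\Omega$ which are $O((1+d(o,\cdot))^{-\kappa})$ for every $\kappa$. The spaces $e^{-tL_i}\RD$ increase as $t$ decreases. Their union $\TS_i\subset\RD$ is dense in $L^2(\Omega)$, and it contains $p^i_t(\cdot,y)$ for a.e.\ $y$. An \emph{operator} $T$ is a sesquilinear form $\pr{Tf}{g}$ on $\TS_1\times\TS_2$, and $\|Tf\|_2$ means $\sup\{|\pr{Tf}g|:g\in\TS_2,\ \|g\|_2\le1\}$.

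\begin{Definition}\label{def:class}
Let $0<\gamma\le1$. We write $T\in GCZK_{L_1,L_2}(\gamma)$, with constant $A$, if for $t/2\le s\le 2t$ there are kernels $K_{s,t}$ with
\[
\pr{Te^{-tL_1}f}{e^{-sL_2}g}=\iint K_{s,t}(x,y)f(y)\overline{g(x)}\,d\mu(y)\,d\mu(x),\qquad f,g\in\RD,
\]
which satisfy the following for a.e.\ $y$.
\begin{enumerate}[\upshape(i)]
\item For all $r>0$,
\begin{equation}\label{size}
\int_{r\le s+t+d(x,y)<2r}\big(|K_{s,t}(x,y)|+|K_{s,t}(y,x)|\big)\,d\mu(x)\le A.
\end{equation}
\item For all $r\ge t$,
\begin{equation}\label{smooth}
\int_{d(x,y)\ge r}\big(|(K_{t,t}-K_{t,2t})(x,y)|+|(K_{t,t}-K_{2t,t})(y,x)|\big)\,d\mu(x)\le A\Big(\frac tr\Big)^{\gamma}.
\end{equation}
\end{enumerate}
\end{Definition}

Condition \eqref{size} combines an integral size estimate with weak boundedness. Condition \eqref{smooth} is a regularised Duong--McIntosh condition. Like the kernel condition of \cite{BLL}, it is an integral estimate with an arbitrarily small power of decay.

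Let $[T]$ be the least constant such that, for all $t>0$ and a.e.\ $y$,
\begin{equation}\label{test}
\|Tp^1_t(\cdot,y)\|_2+\|T^*p^2_t(\cdot,y)\|_2\le [T]\,v(y,t)^{-1/2}.
\end{equation}

\begin{Theorem}\label{main}
Let $L_1,L_2$ be admissible and let $T\in GCZK_{L_1,L_2}(\gamma)$ with constant $A$. Then $T$ extends to a bounded operator on $L^2(\Omega)$ if and only if $[T]<\infty$. Moreover
\[
C^{-1}[T]\le\|T\|_{L^2\to L^2}\le C\,(A+[T]),
\]
where $C$ depends only on $\gamma$, the constants of $X$, and the constants in {\rm(H1)} and {\rm(H2)}.
\end{Theorem}

Let us describe the proof. A function which is smooth relative to $L$ at one scale need not look constant at smaller scales. It can have several independent components, which survive for arbitrarily many scales and die out at different places. However, (H1) bounds the number of components that survive for long. Suppose that some are known to survive on a tree of dyadic cubes. We factor them out, and stop when every remaining function has lost half of its norm. Until we stop, one more component survives. This leads to an induction of bounded length.

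We note two limitations. Our proof needs pointwise bounds for the heat kernel, whereas \cite{FK} works with off-diagonal estimates. It also needs a rate of decay in \eqref{smooth}. For classical kernels K.~Li \cite{Li} recently showed that the Dini condition suffices, and Theorem \ref{main} does not contain that result.

\subsection{Applications}

For operators in the form considered by Duong and McIntosh, no size or weak boundedness condition is required. We state this as an a priori estimate.

\begin{Theorem}\label{thm:DM}
Let $L_1,L_2$ be admissible, $0<\gamma\le1$, and let $T$ be bounded on $L^2(\Omega)$. Suppose that for each $t>0$ both $T(I-e^{-tL_1})$ and $T^*(I-e^{-tL_2})$ are given on $\{d(x,y)\ge t\}$ by kernels $k_t$ with
\[
\int_{d(x,y)\ge r}|k_t(x,y)|\,d\mu(x)\le A\,(t/r)^\gamma\qquad\text{for $r\ge t$ and a.e.\ $y$.}
\]
Then $\|T\|_{L^2\to L^2}\le C(A+[T])$, with $C$ as in Theorem \ref{main}.
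\end{Theorem}

For Schr\"odinger operators the only test functions needed are regularised indicators of cubes. No reverse H\"older condition is imposed.

\begin{Theorem}\label{thm:Sch}
Let $\Omega\subset\Rn$ be open, $n\ge1$, and $d(x,y)=|x-y|^2$. For $i=1,2$ let $L_i=-\Delta+V_i$ with Dirichlet boundary conditions, where $0\le V_i\in L^1_{\rm loc}(\Omega)$. Let $T\in GCZK_{L_1,L_2}(\gamma)$ with constant $A$. Then $T$ is bounded on $L^2(\Omega)$ if and only if there is $A'$ such that
\begin{equation}\label{cubetest}
\|Te^{-\ell^2L_1}1_{I\cap\Omega}\|_2+\|T^*e^{-\ell^2L_2}1_{I\cap\Omega}\|_2\le A'|I|^{1/2}
\end{equation}
for every dyadic cube $I$, where $\ell$ is the side length of $I$. In that case $\|T\|_{L^2\to L^2}\le C(n,\gamma)(A+A')$.
\end{Theorem}

Section 2 collects standard facts. Section 3 introduces local norms associated with $L$ and proves the embedding theorem. Theorem \ref{main} is proved in Section 4. Section 5 contains the proofs of the applications and the example announced in (iii).

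We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, cubes and scales involved and of $T$. The Hardy--Littlewood maximal operator of $X$ is denoted by $M$.

\section{Preliminaries}

By \cite{Ch,HK} there are Borel partitions $\mathcal D_j$ of $X$, $j\in\mathbb Z$, each refining the previous one, such that every $Q\in\mathcal D_j$ has diameter $\lesssim2^{-j}$ and contains a ball of radius $\gtrsim2^{-j}$. (Repeat generations to obtain the ratio $1/2$.) A cube $Q$ always carries its generation $j(Q)$, and $Q\subset R$ includes the requirement $j(Q)\ge j(R)$. We call $j(Q)-j(R)$ the \emph{depth} of $Q$ in $R$. For fixed $m$, a cube $R$ has boundedly many subcubes of depth $m$, and their measures are comparable to $\mu(R)$. We put
\[
t_Q=2^{-j(Q)},\qquad Q^*=\{y:d(y,Q)<t_Q\}.
\]
By doubling,
\begin{equation}\label{count}
\sum_{Q\in\mathcal D_j}(1+d(y,Q)/t_Q)^{-\nu-1}\lesssim1.
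\end{equation}

A \emph{tree with top $P$} is a finite family $\TT\ni P$ of subcubes of $P$ such that $Q\in\TT$ and $Q\subset R\subset P$ imply $R\in\TT$. Its \emph{height} is the largest depth of its cubes in $P$. We shall use Carleson's lemma: if $\beta_Q\ge0$ and $\sum_{Q\subset R}\beta_Q\le\mu(R)$ for all $R$, then $\sum_Q\beta_Q\inf_QG\le\int G\,d\mu$ for $G\ge0$.

Fix $N=2\nu+2$ and set
\[
\Av^\kappa_tG(z)=\int v(y,t)^{-1}(1+d(z,y)/t)^{-\kappa}|G(y)|\,d\mu(y).
\]
Since $v(z,t)\lesssim(1+d(z,y)/t)^\nu v(y,t)$, summation over annuli gives, for $\varphi\ge0$,
\begin{equation}\label{av}
\Av_t^NG\lesssim MG,\qquad \Av^N_tG(z)\lesssim \frac{\|G\|_2}{v(z,t)^{1/2}},\qquad \int\varphi\,\Av_t^{\nu+1}G\,d\mu\lesssim\int|G|\,M\varphi\,d\mu.
\end{equation}

For an admissible $L$ we define
\[
H_j=e^{-2^{-j}L},\qquad D_j=H_j-H_j^2,\qquad \Pi_j=3H_j^2-2H_j^3,\qquad f_j=D_j(3+4H_j+2H_j^2)f.
\]
As $H_{j-1}=H_j^2$, multiplying out gives
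\begin{equation}\label{alg}
\Pi_jf-\Pi_{j-1}f=D_jf_j,\qquad \Pi_j=H_j\big(\Pi_j+D_j(3-2H_j)\big).
\end{equation}
We have $D_j=\int_{2^{-j}}^{2^{1-j}}Le^{-uL}\,du$. So (H2) and the Cauchy--Schwarz inequality yield
\begin{equation}\label{LP}
\sum_j\big(\|D_jf\|_2^2+\|D_j^*f\|_2^2+\|f_j\|_2^2\big)\lesssim\|f\|_2^2 .
\end{equation}

\section{Local norms and a Carleson embedding theorem}

\subsection{Local norms associated with $L$}

Let $L$ be admissible. For a cube $Q$ put
\[
\omega_Q(x)=(1+d(x,Q)/t_Q)^{-N},\qquad \|h\|_Q=\|\omega_Qh\|_\infty+t_Q\|\omega_QLh\|_\infty .
\]
Let $\EE$ be the space of all $h$ in the domain of $L$ for which these norms are finite. If $Q\subset R$, then $\omega_Q\le\omega_R$ and so $\|h\|_Q\le\|h\|_R$. Also $|h|\le2^N\|h\|_Q$ on $Q^*$.

For $k=0,1$, condition (H1) gives
\begin{align}
\|(tL)^ke^{-tL}G\|_Q&\lesssim\Av^N_tG(z)&&\text{if } t\ge t_Q,\ z\in Q,\label{large}\\
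\|\omega_Q(tL)^ke^{-tL}G\|_\infty&\lesssim\|\omega_QG\|_\infty&&\text{if } t\le t_Q.\label{small}
\end{align}
For \eqref{large} we use $\omega_Q(x)(1+d(x,y)/t)^{-N}\lesssim(1+d(z,y)/t)^{-N}$. For \eqref{small} we use $\omega_Q(x)\lesssim\omega_Q(y)(1+d(x,y)/t)^N$.

\begin{Lemma}\label{lem:approx}
If $Q\subset P$, $t_Q\le s\le t_P$ and $\|h\|_P\le1$, then
\[
\|h-e^{-sL}(1_{P^*}h)\|_Q\lesssim s/t_P+t_Q/s .
\]
\end{Lemma}

\begin{proof}
Call the difference $u$. By \eqref{small}, $t_Q\|\omega_QLu\|_\infty\lesssim t_Q/t_P+t_Q/s$. Next,
\[
u=\int_0^se^{-\tau L}Lh\,d\tau+e^{-sL}(1_{X\setminus P^*}h)=:u_1+u_2 .
\]
By \eqref{small}, $\|\omega_Pu_1\|_\infty\lesssim s/t_P$ and $\|\omega_Pu_2\|_\infty\lesssim1$. Let $c>0$ be small. If $d(x,Q)\ge ct_P$, then $\omega_Q(x)\lesssim(t_Q/t_P)^N\omega_P(x)$, so $\omega_Q(x)|u_2(x)|\lesssim t_Q/t_P$. If $d(x,Q)<ct_P$, then $d(x,y)\gtrsim t_P$ for all $y\notin P^*$, and (H1) gives $|u_2(x)|\lesssim s/t_P$.
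\end{proof}

The next lemma is our substitute for a Poincar\'e inequality.

\begin{Lemma}\label{lem:compact}
There are integers $m,N_0$ with the following property. If $Q$ has depth $m$ in $P$, then $\{h\in\EE:\|h\|_P\le1\}$ is a union of at most $N_0$ sets of $\|\cdot\|_Q$-diameter at most $1/4$.
\end{Lemma}

\begin{proof}
Let $s=2^{-m/2}t_P$, and fix $m\ge2$ so large that the norm in Lemma \ref{lem:approx} is at most $1/16$. Let $\Lambda F=e^{-sL/2}(1_{P^*}F)$. By \eqref{large} and \eqref{av},
\[
\|e^{-sL}(1_{P^*}F)\|_Q\le C_m\,\mu(P)^{-1/2}\|\Lambda F\|_2 .
\]
By (H1) the Hilbert--Schmidt norm of $\Lambda$ is at most $C_m$. So $\Lambda$ is within $\varepsilon$ of an operator of rank at most $C_m^2/\varepsilon^2$. Hence the unit ball of $L^2$ splits into $C(m,\varepsilon)$ sets whose images under $\Lambda$ have diameter at most $3\varepsilon$.

If $\|h\|_P\le 1$, then $\|1_{P^*}h\|_2\lesssim\mu(P)^{1/2}$. Taking $\varepsilon$ small, we split these $h$ into boundedly many sets, on each of which the functions $e^{-sL}(1_{P^*}h)$ differ by at most $1/8$ in $\|\cdot\|_Q$. These sets have diameter at most $1/4$.
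\end{proof}

Given a family $x=(x_Q)$ in $\EE$ and a tree $\TT$ with top $P$, we define
\begin{equation}\label{maxdef}
x^*_\TT(z)=\sup\{\|x_Q-x_P\|_Q:\ z\in Q,\ Q\text{ is a child of a cube of }\TT\},
\end{equation}
with $x^*_\TT=0$ outside $P$.

\begin{Lemma}\label{lem:tree}
Let $f\in\RD$ and $x_Q=\Pi_{j(Q)}f$. There are numbers $\lambda_Q\ge0$ with $\sum_Q\lambda_Q\lesssim\|f\|_2^2$ such that
\begin{equation}\label{energy}
\int(x^*_\TT)^2\,d\mu\le\lambda(\TT):=\sum_{Q\in\TT}\lambda_Q\qquad\text{for every tree }\TT.
\end{equation}
\end{Lemma}

\begin{proof}
Take $\lambda_Q=C\int(1+d(y,Q)/t_Q)^{-\nu-1}|f_{j(Q)+1}(y)|^2\,d\mu(y)$. The bound for $\sum\lambda_Q$ follows from \eqref{count} and \eqref{LP}.

Let $\TT$ have top $P$, and let $E_i$ be the union of its cubes of generation $i-1$. Below, $i$ runs over the finitely many indices with $E_i\ne\emptyset$. Put $\delta_i(y)=1+2^id(y,E_i)$. Then
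\begin{equation}\label{en2}
\sum_i\int\delta_i^{-\nu-1}|f_i|^2\,d\mu\le C^{-1}\lambda(\TT).
\end{equation}
Let $z\in Q$ be as in \eqref{maxdef} and let $j=j(Q)$. Then $z\in E_i$ for $j(P)<i\le j$, and $x_Q-x_P=\sum_{i\le j}D_if_i$ by \eqref{alg}. We split $f_i=a_i+b_i$, where $a_i=f_i1_{\{\delta_i<2\}}$.

Let $a=\sum_iD_ia_i$. By \eqref{LP} and duality, $\|a\|_2^2\lesssim\sum\|a_i\|_2^2$. We have
\[
\sum_{i\le j}D_ia_i=H_ja+\sum_{i\le j}(I-H_j)D_ia_i-\sum_{i>j}H_jD_ia_i .
\]
In the first sum on the right write $I-H_j$ as an integral of $Le^{-uL}$, and in the second do the same with $D_i$. Then \eqref{large} and \eqref{av} give
\[
\Big\|\sum_{i\le j}D_ia_i\Big\|_Q\lesssim Ma(z)+\sum_i2^{-|i-j|}Ma_i(z)\lesssim Ma(z)+\Big(\sum_i(Ma_i(z))^2\Big)^{1/2}.
\]
The squared $L^2$ norm of the right side is $\lesssim\sum\|a_i\|_2^2$, which is controlled by the left side of \eqref{en2}.

Since $z\in E_i$, we have $1+2^id(z,y)\ge\delta_i(y)$. So \eqref{large} gives
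\[
\Big\|\sum_{i\le j}D_ib_i\Big\|_Q\lesssim\sum_i\Av^{\nu+1}_{2^{-i}}(\delta_i^{-\nu-1}b_i)(z).
\]
By duality and \eqref{av}, the right side has $L^2$ norm $\lesssim\|\sum_i\delta_i^{-\nu-1}|b_i|\|_2$. As $E_{i+1}\subset E_i$, we have $\delta_{i+1}-1\ge2(\delta_i-1)$. Hence $\sum_{i:\,\delta_i\ge2}\delta_i^{-\nu-1}\lesssim1$ pointwise. By the Cauchy--Schwarz inequality, the square of the last norm is again controlled by the left side of \eqref{en2}. Taking $C$ large gives \eqref{energy}.
\end{proof}

\subsection{The embedding theorem}

In this subsection all cubes lie in one fixed cube, and $\EE$ is any complex vector space with seminorms $\|\cdot\|_Q$. We assume only that $\|\cdot\|_Q\le\|\cdot\|_R$ for $Q\subset R$, and that the conclusion of Lemma \ref{lem:compact} holds.

\begin{Theorem}\label{thm:emb}
For $Q\subset U$ let $\alpha_{Q,U}$ be a linear map from $\EE$ to a normed space $Y_Q$. Suppose that for all $h\in\EE$ and all cubes
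\begin{gather}
\|\alpha_{Q,U}h\|\le(t_Q/t_U)^\gamma\|h\|_U,\label{a1}\\
\sum_{Q\subset P}\mu(Q)\Big\|\sum_{U:\,Q\subset U\subset P}\alpha_{Q,U}h\Big\|^2\le\mu(P)\|h\|_P^2.\label{a2}
\end{gather}
Let $x_Q\in\EE$ and $\lambda_Q\ge0$ satisfy \eqref{energy}. Then for every tree $\TT$ with top $P$,
\begin{equation}\label{emb}
\sum_{Q\in\TT}\mu(Q)\Big\|\sum_{U:\,Q\subset U\subset P}\alpha_{Q,U}x_U\Big\|^2\le C\big(\mu(P)\|x_P\|_P^2+\lambda(\TT)\big),
\end{equation}
where $C$ depends only on $\gamma$, $m$, $N_0$ and $X$.
\end{Theorem}

\begin{proof}
Let $\Sigma=\mu(P)\|x_P\|_P^2+\lambda(\TT)$ and $G=1_P\,(\|x_P\|_P+x^*_\TT)$. Then
\begin{equation}\label{G}
\|G\|_2^2\le2\Sigma,\qquad \|x_U\|_U\le G(z)\quad\text{for }z\in U\in\TT .
\end{equation}
By \eqref{a1} and \eqref{G}, each generation contributes $\lesssim\Sigma$ to the left side of \eqref{emb}. So \eqref{emb} holds for trees of bounded height.

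Let $0<\eta\le1$. Call $\TT$ an \emph{$(r,\eta)$-tree} if there is an $r$-dimensional subspace $W\subset\EE$ on which $\|\cdot\|_P$ is a norm and
\begin{equation}\label{survive}
\|w\|_Q\ge\eta\|w\|_P\qquad(w\in W,\ Q\in\TT).
\end{equation}
Every tree is a $(0,1)$-tree. We prove by downward induction on $r$ that, for every $\eta$ and every family $x$ as in the statement, \eqref{emb} holds on $(r,\eta)$-trees with a constant $C(r,\eta)$.

\smallskip
\noindent\emph{Step 1: large $r$.} Fix $r$ with $16^r>N_0$, and let $Q\in\TT$ have depth $km$ in $P$. Iterating Lemma \ref{lem:compact}, we cover the unit ball of $(W,\|\cdot\|_P)$ by $N_0^k$ subsets of $\|\cdot\|_Q$-diameter at most $4^{-k}$. By \eqref{survive} their $\|\cdot\|_P$-diameter is at most $4^{-k}/\eta$. Comparing volumes in $W$ gives $1\le N_0^k(4^{-k}/\eta)^{2r}$. This bounds $k$, and hence the height of $\TT$, in terms of $\eta$.

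Now assume the assertion for $r+1$, and let $\TT$ be an $(r,\eta)$-tree. Constants may depend on $r$ and $\eta$.

\smallskip
\noindent\emph{Step 2: the stopping trees.} Let $|h|_Q=\min_{w\in W}\|h-w\|_Q$. These seminorms also decrease with $Q$. For $R\in\TT$ put
\[
\TT_R=\{R\}\cup\big\{Q\in\TT:\ Q\subset R,\ |h|_Q>\tfrac12|h|_R\text{ for some }h\in\EE\big\}.
\]
This is a tree with top $R$. We claim that \eqref{emb} holds on $\TT_R$, with a uniform constant.

For each cube of depth $m$ in $R$, choose one element from each of the sets given by Lemma \ref{lem:compact}. This produces boundedly many $h_1,h_2,\dots$ with $\|h_l\|_R\le1$. Each family
\[
\TT_{R,l}=\{Q\in\TT_R:|h_l|_Q>1/4\}
\]
is empty or is a tree with top $R$. Let $Q\in\TT_R$ have depth at least $m$ in $R$. After subtracting an element of $W$ and normalising, we find $h$ with $\|h\|_R=1$ and $|h|_Q>1/2$. Some $h_l$ satisfies $\|h-h_l\|_Q\le1/4$, and so $Q\in\TT_{R,l}$. Thus $\TT_R$ is the union of the $\TT_{R,l}$ and a tree with top $R$ of height less than $m$.

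Let $Q\in\TT_{R,l}$ and $u=w+ch_l$ with $w\in W$. Then $|c|\le4\|u\|_Q$, and so $\|w\|_Q\le5\|u\|_Q$. By \eqref{survive},
\[
\|u\|_R\le\|w\|_P+|c|\le9\eta^{-1}\|u\|_Q .
\]
The second inequality also shows that $\|u\|_R=0$ forces $w=0$ and $c=0$. Hence $\TT_{R,l}$ is an $(r+1,\eta/9)$-tree. All the trees covering $\TT_R$ have the same top, so adding their estimates proves the claim.

\smallskip
\noindent\emph{Step 3: approximation from $W$.} Define a family $\FF$ as follows. It contains $P$. With each $R$ it contains the maximal cubes of $\TT$ which lie in $R$ and are not in $\TT_R$. The trees $\TT_R$, $R\in\FF$, partition $\TT$. Let $R^{(k)}$ be the $k$-th ancestor of $R$ in $\FF$, and write $R'=R^{(1)}$.

For $R\in\FF$ choose $w_R\in W$ with $\|x_R-w_R\|_R=|x_R|_R=:e_R$. If $R\ne P$, then $|h|_R\le\frac12|h|_{R'}$ for all $h$. Therefore
\begin{equation}\label{rec}
e_R\le\tfrac12e_{R'}+\|x_R-x_{R'}\|_R,\qquad \|x_R-x_{R'}\|_R\le x^*_{\TT_{R'}}(z)\quad(z\in R).
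\end{equation}
The cubes $R$ with a given $R'$ are disjoint. Squaring \eqref{rec} and using \eqref{energy}, we obtain
\[
\sum_{R\in\FF}\mu(R)e_R^2\le\mu(P)\|x_P\|_P^2+\frac12\sum_{R\in\FF}\mu(R)e_R^2+2\lambda(\TT).
\]
Hence the functions $G_R=1_R\,(e_R+x^*_{\TT_R})$ satisfy
\begin{equation}\label{GR}
\sum_{R\in\FF}\|G_R\|_2^2\lesssim\Sigma .
\end{equation}
By \eqref{survive}, \eqref{G} and \eqref{rec}, for $z\in R$ we have
\begin{align}
\|w_R\|_P&\le2\eta^{-1}\|x_R\|_R\lesssim G(z),\label{w1}\\
\|w_R-w_{R'}\|_P&\le\eta^{-1}\big(e_R+\|x_R-x_{R'}\|_R+e_{R'}\big)\lesssim G_{R'}(z).\label{w2}
\end{align}

\smallskip
\noindent\emph{Step 4: the estimate.} For $R\in\FF$ and $Q\in\TT_R$, the inner sum in \eqref{emb} equals
\[
\sum_{Q\subset U\subset R}\alpha_{Q,U}(x_U-w_R)+\sum_{Q\subset U\subset P}\alpha_{Q,U}w_R+\sum_{\substack{R\subset U\subset P\\ j(U)<j(R)}}\alpha_{Q,U}(x_U-w_R)=:I_Q+II_Q+III_Q,
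\]
where the sums are over $U$.

The family $(x_U-w_R)_U$ satisfies \eqref{energy} with the same $\lambda$. By Step 2 and \eqref{GR},
\[
\sum_{Q\in\TT}\mu(Q)\|I_Q\|^2\lesssim\sum_{R\in\FF}\big(\mu(R)e_R^2+\lambda(\TT_R)\big)\lesssim\Sigma .
\]

Let $b_1,\dots,b_r$ be an Auerbach basis of $(W,\|\cdot\|_P)$, and put
\[
\beta_Q=\mu(Q)\sum_{i=1}^r\Big\|\sum_{Q\subset U\subset P}\alpha_{Q,U}b_i\Big\|^2 .
\]
Then $\sum_{Q\subset S}\beta_Q\lesssim\mu(S)$ for every cube $S\subset P$. Indeed, the terms with $U\subset S$ are covered by \eqref{a2}. By \eqref{a1}, the remaining terms add up to a vector of norm $\lesssim(t_Q/t_S)^\gamma$. So \eqref{w1} and Carleson's lemma give
\[
\sum_{Q\in\TT}\mu(Q)\|II_Q\|^2\lesssim\sum_{Q\in\TT}\beta_Q\inf_QG^2\lesssim\Sigma .
\]

Finally let $z\in Q$, and suppose that $R$ has depth $l\ge1$ in $U$. Then $U\in\TT_{R^{(i)}}$ for some $1\le i\le l$. By \eqref{w2},
\[
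\|x_U-w_R\|_U\le G_{R^{(i)}}(z)+\|w_{R^{(i)}}-w_R\|_P\lesssim\sum_{k=1}^{l}G_{R^{(k)}}(z),
\]
where ancestors that do not exist are omitted. Hence \eqref{a1} gives
\[
\|III_Q\|^2\lesssim(t_Q/t_R)^{2\gamma}\sum_{k\ge1}2^{-k\gamma}G_{R^{(k)}}(z)^2 .
\]
We integrate over $z\in Q$ and sum over $Q\in\TT_R$ and $R\in\FF$. For fixed $k$, the cubes $R$ with a given $R^{(k)}$ are disjoint. So by \eqref{GR},
\[
\sum_{Q\in\TT}\mu(Q)\|III_Q\|^2\lesssim\sum_{k\ge1}2^{-k\gamma}\sum_{R\in\FF}\int_RG_{R^{(k)}}^2\,d\mu\lesssim\Sigma .
\]
This completes the induction.
\end{proof}

\begin{Remark}
Some compactness is needed in Theorem \ref{thm:emb}. If all the seminorms equal one Hilbert norm, the theorem contains the matrix Carleson embedding theorem, whose constant is unbounded in the dimension \cite{NPTV}. The volume count in Step 1 is of the kind used to bound the dimension of spaces of harmonic functions \cite{CM}. The idea of nesting stopping times to a bounded depth was suggested by Simon's factorisation forests \cite{Si}. No result of these papers is used.
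\end{Remark}

\section{Proof of the $T1$ criterion}

We prove a statement from which both Theorem \ref{main} and Theorem \ref{thm:Sch} follow. Its point is that the test functions need only approximate smooth functions to within a factor $1/2$.

\begin{Definition}\label{def:suff}
Let the local norms be those of $L_1$. The pair $(T,L_1)$ is tested with constant $A'$ if there are $m_1,C_1$ with the following property. Whenever $Q$ has depth $m_1$ in $P$ and $\|h\|_P\le1$, there are $s\ge2t_Q$ and $F\in\RD$ with $\|F\|_\infty\le C_1$ such that $b=e^{-sL_1}F$ satisfies
\[
\|h-b\|_Q\le\tfrac12,\qquad\|Tb\|_2\le C_1A'\mu(Q)^{1/2}.
\]
\end{Definition}

\begin{Proposition}\label{prop}
Let $T\in GCZK_{L_1,L_2}(\gamma)$ with constant $A$. If $(T,L_1)$ and $(T^*,L_2)$ are tested with constant $A'$, then $\|T\|_{L^2\to L^2}\lesssim A+A'$. The implied constant also depends on $m_1$ and $C_1$.
\end{Proposition}

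\begin{proof}
Let $H_j,D_j,\Pi_j,f_j$ be formed with $L_1$, and $\widetilde H_j,\widetilde D_j,\widetilde\Pi_j,g_j$ with $L_2$. Let $\Theta_j$ be the integral operator with kernel $K_{t,t}-K_{2t,t}$, where $t=2^{-j}$. Then
\begin{equation}\label{theta}
\pr{\Theta_jf}{g}=\pr{TH_jf}{\widetilde D_jg},\qquad f,g\in\RD .
\end{equation}

\smallskip
\noindent\emph{Step 1: bounds for $\Theta_j$.} By \eqref{size} and \eqref{smooth}, $\|\Theta_jF\|_\infty\lesssim A\|F\|_\infty$, and
\begin{equation}\label{tail}
|\Theta_j(1_{X\setminus Q^*}F)|\le A(2^{-j}/t_Q)^\gamma\|F\|_\infty\quad\text{on }Q,\qquad j\ge j(Q).
\end{equation}
Let $Q_i(x)$ be the cube of $\mathcal D_i$ containing $x$. Write $\Theta_j=\sum_{k\ge0}\Theta_j^k$. Here $\Theta_j^0$ is the part of the kernel where $y\in Q_j(x)^*$, and for $k\ge1$, $\Theta^k_j$ is the part where $y\in Q_{j-k}(x)^*\setminus Q_{j-k+1}(x)^*$. On the support of $\Theta_j^k$, the quantity $2^{-j}+d(x,y)$ is comparable to $2^{k-j}$. So the absolute value of its kernel has integral $\lesssim A2^{-k\gamma}$ in $y$ and, by \eqref{size}, integral $\lesssim A$ in $x$. By Schur's test,
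\begin{equation}\label{schur}
\|\Theta_j^k\|_{L^2\to L^2}\lesssim A2^{-k\gamma/2},\qquad\|\Theta_j\|_{L^2\to L^2}\lesssim A .
\end{equation}

\smallskip
\noindent\emph{Step 2: testing on all of $\EE$.} Fix $j_0<J$, and consider only cubes of generation at least $j_0$. Put
\[
\mathcal C_P(h)=\Big(\frac1{\mu(P)}\sum_{j(P)\le j\le J}\int_P|\Theta_j(1_{P^*}h)|^2\,d\mu\Big)^{1/2},\qquad\Gamma=\sup_P\sup_{\|h\|_P\le1}\mathcal C_P(h).
\]
Step 1 shows that $\Gamma<\infty$. We claim that $\Gamma\lesssim A+A'$, uniformly in $j_0$ and $J$.

Let $\|h\|_P\le1$. Using the $L^\infty$ bound for the first $m_1$ values of $j$, and \eqref{tail} for the others, we get
\[
\mathcal C_P(h)\le CA+\max_Q\mathcal C_Q(h),
\]
where $Q$ runs over the cubes of depth $m_1$ in $P$. For such a $Q$ take $b=e^{-sL_1}F$ from Definition \ref{def:suff}. Then $\mathcal C_Q(h)\le\mathcal C_Q(b)+\Gamma/2$. Let $t=2^{-j}\le t_Q$. By \eqref{theta}, $\Theta_je^{-(s-t)L_1}F=\widetilde D_j^*Tb$. Hence
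\[
\Theta_j(1_{Q^*}b)=\widetilde D_j^*Tb+\Theta_j\big(e^{-sL_1}F-e^{-(s-t)L_1}F\big)-\Theta_j(1_{X\setminus Q^*}b).
\]
The second term is $O(At/s)$ by (H1), and the third is $O(A(t/t_Q)^\gamma)$ on $Q$. So \eqref{LP} gives
\[
\mathcal C_Q(b)\lesssim\mu(Q)^{-1/2}\|Tb\|_2+A\lesssim A+A' .
\]
Thus $\Gamma\le C(A+A')+\Gamma/2$, which proves the claim.

\smallskip
\noindent\emph{Step 3: a square function estimate.} We show that
\begin{equation}\label{square}
\sum_j\|\Theta_j\Pi_jf\|_2^2\lesssim(A+A')^2\|f\|_2^2,\qquad f\in\RD .
\end{equation}
For $j_0\le j\le J$ write
\[
\Theta_j\Pi_jf=\sum_{k\le j-j_0}\Theta_j^k\Pi_{j-k}f+\sum_{k\le j-j_0}\Theta_j^k(\Pi_j-\Pi_{j-k})f+\sum_{k>j-j_0}\Theta_j^k\Pi_jf .
\]
By \eqref{alg} and \eqref{LP}, $(\sum_j\|(\Pi_j-\Pi_{j-k})f\|_2^2)^{1/2}\lesssim k\|f\|_2$. So by \eqref{schur} the second sum has $\ell^2(L^2)$ norm $\lesssim A\|f\|_2$. The same holds for the third, whose $L^2$ norm is $\lesssim A2^{-(j-j_0)\gamma/2}\|f\|_2$.

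For the first sum let $Y_Q=L^2(Q,d\mu/\mu(Q))$, and define
\[
\alpha_{Q,U}h=\big(\Theta_{j(Q)}^{\,j(Q)-j(U)}h\big)\big|_Q\quad\text{if }j(Q)\le J,\qquad\alpha_{Q,U}=0\quad\text{otherwise}.
\]
This involves $h$ only on $U^*$, so $\|\alpha_{Q,U}h\|\lesssim A(t_Q/t_U)^\gamma\|h\|_U$ by Step 1. For $j(Q)\le J$ we have $\sum_{Q\subset U\subset P}\alpha_{Q,U}h=\Theta_{j(Q)}(1_{P^*}h)|_Q$. By Step 2, these maps satisfy \eqref{a1} and \eqref{a2} after division by $C(A+A')$.

For each $P\in\mathcal D_{j_0}$, apply Theorem \ref{thm:emb} to the tree of all $Q\subset P$ with $j(Q)\le J$, with $x$ and $\lambda$ from Lemma \ref{lem:tree}. By \eqref{large} and \eqref{av}, $\|x_P\|_P\lesssim\inf_PMf$. Summing over $P$, we obtain
\[
\sum_{j=j_0}^J\Big\|\sum_{k\le j-j_0}\Theta_j^k\Pi_{j-k}f\Big\|_2^2\lesssim(A+A')^2\Big(\|Mf\|_2^2+\sum_Q\lambda_Q\Big)\lesssim(A+A')^2\|f\|_2^2 .
\]
Since $j_0$ and $J$ were arbitrary, \eqref{square} follows.

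\smallskip
\noindent\emph{Step 4: conclusion.} Let $f\in\TS_1$, $g\in\TS_2$ and $\tau_j=\pr{T\Pi_jf}{\widetilde\Pi_jg}$. By \eqref{alg},
\[
\tau_j-\tau_{j-1}=\pr{T\Pi_jf}{\widetilde D_jg_j}+\pr{TD_jf_j}{\widetilde\Pi_jg}-\pr{TD_jf_j}{\widetilde D_jg_j}.
\]
By \eqref{alg} and \eqref{theta}, the first pairing equals $\pr{\Theta_j\Pi_jf+\Theta_j(3-2H_j)D_jf}{g_j}$, and the third equals $\pr{\Theta_j(I-H_j)f_j}{g_j}$. The second has the same form as the first, with $(T,L_1,f)$ and $(T^*,L_2,g)$ interchanged. So \eqref{square}, \eqref{schur} and \eqref{LP} give
\[
\sum_j|\tau_j-\tau_{j-1}|\lesssim(A+A')\|f\|_2\|g\|_2 .
\]

Write $f=e^{-sL_1}f^0$ and $g=e^{-sL_2}g^0$ with $f^0,g^0\in\RD$. As $j\to\infty$, we have $\Pi_jf^0\to f^0$ and $\widetilde\Pi_jg^0\to g^0$ in $L^2$, with a common majorant in $\RD$. The representation by $K_{s,s}$ and dominated convergence give $\tau_j\to\pr{Tf}g$.

It remains to let $t=2^{-j}\to\infty$. The number $\tau_j$ is the integral of $K_{t,t}$ against $(3H_j-2H_j^2)f$ and $(3\widetilde H_j-2\widetilde H_j^2)g$. If $X$ is bounded, \eqref{size} and Schur's test give $|\tau_j|\lesssim A\|f\|_2\|g\|_2$ for large $t$. Otherwise $\mu(X)=\infty$. For $t\ge1$ both functions are bounded by $C_{f,g}\,v(o,t)^{-1}(1+d(o,\cdot)/t)^{-N}$, and \eqref{size} gives
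\[
\int|K_{t,t}(x,y)|\,(1+d(o,x)/t)^{-1}\,d\mu(x)\lesssim A\,(1+d(o,y)/t).
\]
So $\tau_j=O(1/v(o,t))\to0$. In both cases $|\pr{Tf}g|\lesssim(A+A')\|f\|_2\|g\|_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The ``only if'' part and the lower bound follow from $\|p^i_t(\cdot,y)\|_2\lesssim v(y,t)^{-1/2}$.

Suppose that $[T]<\infty$. Let $F\in\RD$, $s>0$ and $g\in\TS_2$. We may write $g=e^{-uL_2}g^0$ with $u<s$. The representation by $K_{u,u}$ and Fubini's theorem give
\[
\pr{Te^{-sL_1}F}{g}=\int F(y)\pr{Tp^1_s(\cdot,y)}{g}\,d\mu(y).
\]
Hence $\|Te^{-sL_1}F\|_2\le[T]\int|F(y)|\,v(y,s)^{-1/2}\,d\mu(y)$.

Let $Q$ have depth $m_1$ in $P$ and let $\|h\|_P\le1$. Take $s=2^{-m_1/2}t_P$, $F=1_{P^*}h$ and $b=e^{-sL_1}F$. If $m_1$ is large, Lemma \ref{lem:approx} gives $\|h-b\|_Q\le1/2$. By doubling, $\|Tb\|_2\le C_{m_1}[T]\mu(Q)^{1/2}$. Thus $(T,L_1)$ is tested with constant $[T]$, and so is $(T^*,L_2)$. Proposition \ref{prop} completes the proof.
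\end{proof}

\section{Proofs of applications}

\subsection{Duong--McIntosh operators}

\begin{proof}[\bf Proof of Theorem \ref{thm:DM}]
For all $s,t>0$ put $K_{s,t}(\cdot,y)=e^{-sL_2^*}Tp_t^1(\cdot,y)$. We check the estimates of Definition \ref{def:class} in which the first variable is integrated. The others follow by considering $T^*$. By \eqref{test} and the Cauchy--Schwarz inequality,
\begin{equation}\label{dm1}
\|K_{s,t}(\cdot,y)\|_{L^1(B(y,2r))}\lesssim[T]\big(v(y,r)/v(y,t)\big)^{1/2}.
\end{equation}

Let $U_r=\{x:r\le d(x,y)<2r\}$. Choose $0<c<c_1<1$, depending only on $d$, as follows. The ball $B_1=B(y,c_1r)$ is at distance $\gtrsim r$ from $U_r$, and $B_0=B(y,cr)$ is at distance at least $cr$ from $X\setminus B_1$. We claim that for $t/2\le s\le2t$ and $t\le u\le cr$,
\begin{equation}\label{dm2}
\|K_{s,t}(\cdot,y)-K_{s,t+u}(\cdot,y)\|_{L^1(U_r)}\lesssim A(u/r)^\gamma+\|T\|(t/r)^2 .
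\end{equation}
With $\varphi=p_t^1(\cdot,y)$ and $T_u=T(I-e^{-uL_1})$, the function on the left is
\[
e^{-sL_2^*}\big[1_{X\setminus B_1}T_u(1_{B_0}\varphi)+1_{B_1}T_u(1_{B_0}\varphi)+T_u(1_{X\setminus B_0}\varphi)\big].
\]
By hypothesis the first term contributes $\lesssim A(u/r)^\gamma$. By (H1), for every $\kappa$,
\[
\|1_{U_r}e^{-sL_2^*}1_{B_1}\|_{L^2\to L^2}+v(y,t)^{1/2}\|1_{X\setminus B_0}\varphi\|_2\le C_\kappa(t/r)^\kappa .
\]
So the other two terms contribute $\lesssim\|T\|(t/r)^{\kappa}(v(y,r)/v(y,t))^{1/2}$. Taking $\kappa=2+\nu/2$ proves \eqref{dm2}.

Let $\Lambda\ge1/c$. Where $d(x,y)\le2\Lambda t$ we use \eqref{dm1}. On the annuli $U_r$ with $r\ge\Lambda t$, we use \eqref{dm2} with $u=t$ to obtain \eqref{smooth}. On the same annuli, we use \eqref{dm2} with $u=cr$, together with \eqref{dm1} for $K_{s,t+u}$, to obtain \eqref{size}. It follows that $T\in GCZK_{L_1,L_2}(\gamma)$ with constant $CA+C_\Lambda[T]+C\|T\|/\Lambda$, where $C$ does not depend on $\Lambda$. We apply Theorem \ref{main} and take $\Lambda$ large enough to absorb the last term.
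\end{proof}

\subsection{Schr\"odinger operators}

Let $L=-\Delta+V$ be as in Theorem \ref{thm:Sch}. It is non-negative and self-adjoint, and $0\le e^{-tL}f\le e^{t\Delta}f$ for $f\ge0$; see \cite{Ou}. So $L$ is admissible, with constants depending only on $n$. In this subsection balls are Euclidean.

The next lemma says that locally only one component can survive. Its proof is an elementary form of the principle behind the monotonicity formula of \cite{ACF}: two non-negative subharmonic functions with disjoint supports cannot both stay large near a point.

\begin{Lemma}\label{lem:one}
There are $\beta,C>0$, depending only on $n$, with the following property. Let $E\subset\Omega$ be bounded, $0\le F\le1_E$, $z\in\Rn$ and $0<\rho^2\le s$. Then there is $c\in[0,1]$ such that
\[
|e^{-sL}(F-c1_E)|\le C(\rho^2/s)^\beta\quad\text{a.e.\ on }B(z,\rho).
\]
\end{Lemma}

\begin{proof}
For $c\in[0,1]$ let $u=e^{-sL}(F-c1_E)$. Then $u$ is real, $|u|\le1$ and $|Lu|\le C/s$. For $\tau>0$ we have $\pm u\le\pm e^{-\tau L}u+C\tau/s$. Hence
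\[
u^\pm\le e^{\tau\Delta}u^\pm+C\tau/s\quad\text{on }\Rn .
\]
Dividing by $\tau$ and letting $\tau\to0$, we get $\Delta u^\pm\ge-C/s$ in the sense of distributions.

Let $M^\pm(r)=\|u^\pm\|_{L^\infty(B(z,r))}$. For each $r$, one of $u^+,u^-$ vanishes on at least half of $B(z,r)$. Apply the sub-mean value inequality to that function on the balls $B(x,2r)$, $x\in B(z,r)$. For that sign we obtain
\[
M^\pm(r)\le(1-2^{-n-1})M^\pm(3r)+Cr^2/s .
\]
Thus $\pi=M^+M^-$ satisfies $\pi\le1$ and $\pi(r)\le(1-2^{-n-1})\pi(3r)+Cr^2/s$ for every $r$. Iteration gives $\pi(\rho)\le C(\rho^2/s)^{2\beta}$ for some $\beta>0$, uniformly in $c$.

The numbers $M^\pm(\rho)$ depend continuously on $c$. Also $M^-(\rho)=0$ when $c=0$, and $M^+(\rho)=0$ when $c=1$. We choose $c$ with $M^+(\rho)=M^-(\rho)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:Sch}]
The necessity of \eqref{cubetest} is clear. For the converse, by Proposition \ref{prop} and symmetry it is enough to show that $(T,L_1)$ is tested with constant $A'$.

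Let $Q$ have depth $m_1$ in $P$ and let $\|h\|_P\le1$. Let $s$ be a power of $4$ with $\sigma t_P/4<s\le\sigma t_P$. By Lemma \ref{lem:approx} we can fix $\sigma=\sigma(n)$ such that
\[
\|h-e^{-sL_1}(1_{P^*}h)\|_Q\le1/4\quad\text{for all large }m_1 .
\]
Let $E$ be the union of the sets $I\cap\Omega$, where $I$ runs over the boundedly many dyadic cubes of side length $\sqrt s$ which meet $P^*$. We can write $1_{P^*}h=2^N\sum_{k=0}^3\mathrm i^kF_k$ with $0\le F_k\le1_E$.

Apply Lemma \ref{lem:one} to $F_k$, with $z\in Q$ and $\rho^2=\sqrt{st_Q}$. This gives $c_k\in[0,1]$ such that $u_k=e^{-sL_1}(F_k-c_k1_E)$ is $O((t_Q/s)^{\beta/2})$ on $B(z,\rho)$. Outside this ball, $|u_k|\le1$ and $\omega_Q\lesssim(t_Q/s)^{N/2}$. Also $t_Q|L_1u_k|\lesssim t_Q/s$ everywhere. Since $t_Q/s\le4\cdot2^{-m_1}/\sigma$, we can fix $m_1=m_1(n)$ such that $s\ge2t_Q$ and $2^N\sum_k\|u_k\|_Q\le1/4$.

Let $F=2^N\sum_k\mathrm i^kc_k1_E$ and $b=e^{-sL_1}F$. Then $\|h-b\|_Q\le1/2$. Summing \eqref{cubetest} over the cubes $I$ which form $E$ gives $\|Tb\|_2\lesssim A'|Q|^{1/2}$, as required.
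\end{proof}

\subsection{One test function is not enough in general}

Let $X=\Omega=\mathbb R\times\{0,1\}$ with $d((x,a),(y,a'))=\max(|x-y|,|a-a'|)^2$. Let $L_1=L_2=L$ act as $-d^2/dx^2$ on each line. Then $L$ is admissible and self-adjoint, its heat kernel is non-negative, and $e^{-tL}1=1$.

We start from a classical type of unbounded paraproduct. Take $\phi\in C_c^\infty(-\frac1{10},\frac1{10})$ with $\phi(0)=1$, and put
\[
Sf(x)=\sum_{k\ge0}e^{\mathrm i2^{-k}x}\big(\phi(2^k\cdot)\widehat f\,\big)^\vee(x),\qquad x\in\mathbb R .
\]
The terms have disjoint spectra and $\sum_k|\phi(2^k\xi)|^2$ is unbounded. So $S$ is unbounded on $L^2(\mathbb R)$. Its kernel is $O((1+|x-y|)^{-1})$, so $S$ and $S^*$ map $L^1$ to $L^2$.

Let $t/2\le s\le2t$. For $2^k\ge\sqrt t$, the $k$-th term of $e^{s\Delta}Se^{t\Delta}$ has a rapidly decreasing kernel at scale $2^k$, and the differences in \eqref{smooth} gain a factor $t4^{-k}$. For $2^k<\sqrt t$ it has a rapidly decreasing kernel at scale $\sqrt t$, with a factor $e^{-ct4^{-k}}$. Summing in $k$, the kernel of $e^{s\Delta}Se^{t\Delta}$ is $O((1+\sqrt t+|x-y|)^{-1})$, and the differences are $O(t(1+\sqrt t+|x-y|)^{-3})$.

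It follows that
\[
T(f^0,f^1)=\big(S(f^0-f^1),\,S(f^1-f^0)\big)
\]
belongs to $GCZK_{L,L}(1)$ and is unbounded on $L^2(X)$. Both $T$ and $T^*$ annihilate functions which agree on the two lines. In particular they annihilate $e^{-tL}1_B$ when $B$ is a ball of radius $t>1$. For $t\le1$ we have $\mu(B)\lesssim\mu(B)^{1/2}$, and we use the $L^1\to L^2$ bound. Therefore
\[
\|Te^{-tL}1_B\|_2+\|T^*e^{-tL}1_B\|_2\lesssim\mu(B)^{1/2}
\]
for every ball $B$ of radius $t$. So the heat kernels in Theorem \ref{main} cannot in general be replaced by regularised indicators of balls.

\end{document}
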